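\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\cp}{cap}

\begin{document}

\title[Powers of Hamiltonian cycles and $K_\ell$-independence]{Powers of Hamiltonian cycles in dense graphs with small $K_\ell$-independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $n$-vertex graphs with minimum degree at least $(\frac k{k+1}+\eps)n$ in which every vertex set spanning no $K_\ell$ has size $o(n)$. For all $k,\ell\ge2$ we show that such graphs contain the $((k-1)\ell+1)$-th power of a Hamiltonian cycle, and that no higher power can be guaranteed. If the $K_\ell$-free sets have size at most $n^{1-\eta}$, the answer jumps to $k\ell$.
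\end{abstract}

\maketitle

\section{Introduction}

The \emph{$m$-th power} of a graph arises by joining all pairs of vertices at distance at most $m$. We call the $m$-th power of a path an \emph{$m$-path}, and write $\cC_n^m$ for the family of $n$-vertex graphs containing the $m$-th power of a Hamiltonian cycle. Koml\'os, S\'ark\"ozy, and Szemer\'edi \cite{KSS} proved that, for large $n$, the condition $\delta(G)\ge\frac k{k+1}n$ forces $G\in\cC_n^k$. This paper determines how much higher a power is forced when, in addition, every large vertex set spans a clique $K_\ell$.

\subsection{Random edges and $K_\ell$-independence}

Call a graph \emph{$k$-Dirac} if $\delta(G)\ge(\frac k{k+1}+\eps)n$ for a constant $\eps>0$. Antoniuk, Dudek, Reiher, Ruci\'nski, and Schacht \cite{ADRRS} showed that adding $G(n,p)$ with $p=Cn^{-2/\ell}$ to a $k$-Dirac graph raises the power to at least $k\ell$. They cut an $m$-path into short segments. The dense graph supplies most edges between the segments, and the remaining edges form \emph{braids} of cliques, which are found in the random graph. Antoniuk, Dudek, and Ruci\'nski \cite{ADR} treated the segment lengths as variables. By moving vertices between segments they proved that, for $k=1$, a braid is essentially the cheapest way to split an $m$-path between two parts. Larger $k$ is studied in \cite{ADR2}.

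We apply this view of an $m$-path to a deterministic problem. The \emph{$K_\ell$-independence number} $\alpha_\ell(G)$ is the largest size of a vertex set spanning no $K_\ell$. Nenadov and Pehova \cite{NP} started the study of spanning subgraphs under the assumption $\alpha_\ell(G)=o(n)$ for general $\ell$, and clique factors have since received much attention \cite{KS,CHKWY,HHWY}. For powers of cycles, the closest work is by Chen, Han, Tang, and Yang \cite{CHTY}. They proved that $\delta(G)\ge(1-\frac1m+\eps)n$ and $\alpha_2(G)=o(n)$ imply $G\in\cC_n^m$ for $m\ge2$. They also conjectured that for $m\ge4$ the constant $1-\frac1m$ can be lowered to $1-\frac2{m+3}$ if $m$ is odd, and to $1-\frac6{3m+8}$ if $m$ is even.

Let $M(k,\ell)$ be the largest $m$ with the following property: for every $\eps>0$ there is $\alpha>0$ such that, for large $n$, all $n$-vertex graphs with
\[
\delta(G)\ge\Big(\frac k{k+1}+\eps\Big)n\qquad\text{and}\qquad\alpha_\ell(G)\le\alpha n
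\]
belong to $\cC_n^m$. Define $M^*(k,\ell)$ in the same way, but assuming $\alpha_\ell(G)\le n^{1-\eta}$, where $\eta>0$ is an arbitrary constant. Since $\alpha_2(G)\le\alpha_\ell(G)$, the theorem of \cite{CHTY} gives $M(k,\ell)\ge k+1$. We know of no better bound in the literature.

\subsection{Main results}

We begin with the constructions. They combine the connecting barrier of \cite{CHTY} with known Ramsey--Tur\'an graphs.

\begin{theorem}\label{thm:lower}
Let $\ell\ge2$.
\begin{enumerate}
\item[(a)] For every $k\ge1$ there are $\eta>0$ and arbitrarily large $n$-vertex graphs $G\notin\cC_n^{(k-1)\ell+1}$ with $\delta(G)\ge\frac k{k+1}n-1$ and $\alpha_\ell(G)\le n^{1-\eta}$.
\item[(b)] For every $k\ge2$ there is $\eps>0$ such that for every $\alpha>0$ there are arbitrarily large $n$-vertex graphs $G\notin\cC_n^{(k-1)\ell+2}$ with $\delta(G)\ge(\frac k{k+1}+\eps)n$ and $\alpha_\ell(G)\le\alpha n$.
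\end{enumerate}
\end{theorem}

The main result is the following upper bound on the required minimum degree.

\begin{theorem}\label{thm:upper}
For all integers $m\ge1$, $\ell\ge2$ and every $\eps>0$ there is $\alpha>0$ such that, for large $n$, every $n$-vertex graph $G$ with
\[
\delta(G)\ge\Big(1-\frac{\ell}{m+2\ell-1}+\eps\Big)n\qquad\text{and}\qquad\alpha_\ell(G)\le\alpha n
\]
belongs to $\cC_n^m$.
\end{theorem}

\noindent For $m=(k-1)\ell+1$ the constant equals $\frac k{k+1}$. By Theorem~\ref{thm:lower}(a), it is therefore optimal whenever $m\equiv1\pmod\ell$. The special case $\ell=2$ gives the conjecture of \cite{CHTY} for odd $m$. Together with Theorem~\ref{thm:lower}(b), we obtain the exact power.

\begin{cor}\label{cor:main}
For all $k,\ell\ge2$ we have $M(k,\ell)=(k-1)\ell+1$.
\end{cor}

A polynomial saving in $\alpha_\ell(G)$ raises the power by exactly $\ell-1$.

\begin{theorem}\label{thm:poly}
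For all $k\ge1$ and $\ell\ge2$ we have $M^*(k,\ell)=k\ell$.
\end{theorem}

Table~\ref{tab} compares these results with the earlier ones.

\begin{table}[h]
\begin{tabular}{|l|c|l|}
\hline
Additional assumption & Power & Source\\ \hline
none & $k$ & \cite{KSS}\\
$\alpha_\ell(G)=o(n)$ & at least $k+1$ & \cite{CHTY}\\
$\alpha_\ell(G)=o(n)$ & exactly $(k-1)\ell+1$ & Corollary~\ref{cor:main}\\
$\alpha_\ell(G)\le n^{1-\eta}$ & exactly $k\ell$ & Theorem~\ref{thm:poly}\\
$G(n,Cn^{-2/\ell})$ added & at least $k\ell$ & \cite{ADRRS}\\ \hline
\end{tabular}
\medskip
\caption{The power guaranteed in a $k$-Dirac graph, $k,\ell\ge2$.}\label{tab}
\end{table}

Unlike cliques of random edges, the cliques provided by $\alpha_\ell(G)=o(n)$ may have almost no common neighbors. The segments must then be shortened, by amounts that change along the path. Section~\ref{sec:rounds} sets up these uneven braids, and Section~\ref{sec:key} shows that one can pass between any two sufficiently large ones. Sections~\ref{sec:upper} and~\ref{sec:poly} turn this into an embedding.

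\section{Lower bound -- The proof of Theorem \ref{thm:lower}}

We use two known results, both valid for every $\ell\ge2$.
\begin{itemize}
\item Erd\H os and Rogers \cite{ER}: there is $\eta_\ell>0$ such that for all large $s$ some $K_{\ell+1}$-free graph $E_s$ on $s$ vertices has $\alpha_\ell(E_s)\le s^{1-\eta_\ell}$.
\item Bollob\'as and Erd\H os \cite{BE} for $\ell=2$, and Balogh and Lenz \cite{BL} in general: there is $\theta=\theta(\ell)\in(0,1)$ such that for every $\alpha'>0$ there are arbitrarily large $K_{\ell+2}$-free graphs with $s$ vertices, at least $\theta s^2$ edges, and $\alpha_\ell\le\alpha's$.
\end{itemize}

Given a graph $F$, form $G(F,s)$ by adding two disjoint $s$-cliques $A$ and $B$, each completely joined to $F$, with no edges between $A$ and $B$. If $F$ is $K_m$-free, then $G(F,s)$ contains no $m$-th power of a Hamiltonian cycle. Indeed, some arc of the cycle would run from $A$ to $B$ with its interior in $F$. Its ends are not adjacent, so it would have at least $m$ interior vertices, and $m$ consecutive ones would span $K_m$.

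\begin{proof}[Proof of Theorem \ref{thm:lower}]
For (a), let $F$ be the join of $k-1$ copies of $E_s$. It is $K_{(k-1)\ell+1}$-free. The graph $G(F,s)$ has $n=(k+1)s$ vertices, minimum degree at least $n-s-1$, and $\alpha_\ell\le ks^{1-\eta_\ell}+2\ell$.

For (b), take a graph from the second result and pass to a subgraph $H$ with minimum degree at least $\theta$ times the original order. If $H$ has $h$ vertices, then $\delta(H)\ge\theta h$ and $\alpha_\ell(H)\le\alpha'h/\theta$. Put $s=\lceil(1-\theta)h\rceil$, and let $F$ be the join of $H$ and $k-2$ copies of $E_s$. Then $F$ is $K_{(k-1)\ell+2}$-free. The graph $G(F,s)$ has $n=ks+h$ vertices and minimum degree at least $n-s-1$, and
\[
\frac n{s+1}\to k+\frac1{1-\theta}>k+1\qquad\text{as } h\to\infty.
\]
Its $K_\ell$-independence number is at most $\alpha'n/\theta+o(n)$, so it suffices to take $\alpha'=\alpha\theta/2$.
\end{proof}

\section{Rounds and links}\label{sec:rounds}

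In this section and the next, $m,\ell\ge1$ are fixed and
\[
\rho=\frac{m-1}\ell.
\]
The constant in Theorem~\ref{thm:upper} is then $1-1/(\rho+2)$.

A \emph{weighted graph} is a finite set $V$ of \emph{labels} with a symmetric function $d\colon V\times V\to[0,1]$ such that $d(v,v)=0$. Put $w=1-d$. A function $\nu\colon V\to(0,\infty)$ is a \emph{wide measure} if
\[
\sum_{z\in V}\nu(z)w(v,z)\le1\quad\text{for all }v\in V,\qquad\text{and}\qquad\nu(V)>\rho+2.
\]
Here and below $f(U)=\sum_{v\in U}f(v)$. We also write $\langle f\rangle=\sum_z\nu(z)f(z)$.

Labels will stand for clusters of a regular partition. If a clique in cluster $v$ is to have many common neighbors in cluster $z$, we can keep a $d(v,z)$-fraction of it. Weighted reduced graphs are used for this purpose in Ramsey--Tur\'an theory \cite{EHSSS,LRSS}. For $S\subseteq V$ and an ordering $z_1,\dots,z_h$ of $S$, put $a_0=\ell$ and $a_i=\lceil a_{i-1}d(v,z_i)\rceil$. Let $\cp(v,S)$ be the maximum of $a_h$ over all orderings, and let $\pi_S(v)=\prod_{z\in S}d(v,z)$. Directly from the definition, $\cp(v,S)$ does not increase when $S$ grows, it vanishes exactly when $\pi_S(v)=0$, and
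\begin{equation}\label{eq:cap}
\cp(v,S\cup\{z\})\ge\lceil d(v,z)\cp(v,S)\rceil,\qquad\cp(v,S)\ge\lceil\ell\pi_S(v)\rceil.
\end{equation}

\begin{dfn}
A \emph{pattern} is a sequence of \emph{pieces}, each with a label and a positive integer size. Two pieces are \emph{close} if the pieces strictly between them have total size less than $m$. Every close pair is oriented. The pattern is \emph{valid} if the orientation is acyclic and each piece has size at most $\cp(v,S)$, where $v$ is its label and $S$ is the set of labels of its out-neighbors.
\end{dfn}

Replacing the pieces by cliques of the given sizes, and joining close pieces completely, produces a graph with a spanning $m$-path. An arc points from the piece embedded earlier to the piece embedded later. Each piece is close to at most $m$ pieces on either side.

A \emph{stack} $\sigma$ is a list of distinct labels, written from top to bottom. Let $\sigma(v)$ be the set of labels above $v$. When we concatenate stacks, only the highest occurrence of each label is kept. In particular, $z\sigma$ is obtained by putting or moving $z$ to the top.

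A \emph{load} on $\sigma$ is an integer function $a$, supported on $\sigma$, with $0\le a(v)\le\cp(v,\sigma(v))$. The largest one is the \emph{full load} $a_\sigma$. The stack is \emph{rich} if $a_\sigma(V)\ge m+2\ell$. A \emph{real load} on $\sigma$ is a function $x$, supported on $\sigma$, with $0\le x(v)\le\pi_{\sigma(v)}(v)$. By \eqref{eq:cap}, $\lceil\ell x\rceil$ is then a load. We will often use that, for an integer $i$,
\begin{equation}\label{eq:round}
\sum_jx_j>\rho+i\quad\Longrightarrow\quad\sum_j\lceil\ell x_j\rceil\ge m+i\ell.
\end{equation}

\begin{dfn}
A \emph{round} $R$ on $\sigma$ consists of a load $a$ on $\sigma$ with $a(V)\ge m+\ell$ and a second ordering of the labels, the \emph{schedule}. Labels of load zero are disregarded. A \emph{copy} of $R$ has one piece of size $a(v)$ for each label $v$, in the order of the schedule. The \emph{stretch} $R^s$ consists of $s$ consecutive copies, with all arcs pointing up the stack.
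\end{dfn}

Two pieces of $R^s$ with the same label are separated by total size at least $a(V)-\ell\ge m$. Hence $R^s$ is a valid pattern. When $m=k\ell$ and there are $k+1$ labels of load $\ell$, this is the decomposition from \cite{ADRRS,ADR} into braids without bridges.

\begin{dfn}
A round $R$ is \emph{linked} to a round $R'$ if the close pairs between a copy of $R$ and a following copy of $R'$ can be oriented so that $R^s(R')^s$ is valid for every $s$. We write $R\to R'$ if a sequence of links leads from $R$ to $R'$.
\end{dfn}

\begin{lemma}\label{lem:chain}
Let $R_1,\dots,R_h$ be rounds with at most $L$ labels each, such that each is linked to the next, and let $s_1,\dots,s_h>L$. Then $R_1^{s_1}\cdots R_h^{s_h}$ is valid, and each directed path lies within two consecutive stretches. A directed path starting in the very first copy, or in the very last copy, does not leave its stretch.
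\end{lemma}

\begin{proof}
Close pieces lie in the same copy or in consecutive copies, so the size condition is inherited from the links. Inside a stretch, a directed path climbs the stack and thus has at most $L$ pieces. It cannot meet both the first and the last copy of that stretch. This gives the assertions on paths. It also confines a directed cycle to two consecutive stretches, where there is none.
\end{proof}

Three simple operations will be used repeatedly.
\begin{enumerate}
\item[(L1)] If the round $R'$ arises from $R$ by decreasing the load, then each is linked to the other.
\item[(L2)] If $R$ has total load at least $m+2\ell$, and $R'$ arises by exchanging two consecutive labels of the schedule, then each is linked to the other.
\end{enumerate}
In both cases pieces with equal labels are separated by total size at least $m$, and we orient all arcs up the stack of $R$.

Say that two stacks \emph{overlap} if some function $a$ with $a(V)\ge m+\ell$ is a load on both, and they order its support in the same way. Applying (L1) twice, through the full load, gives the third operation.
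\begin{enumerate}
\item[(L3)] If $\sigma$ and $\sigma'$ overlap, then for every round $R$ on $\sigma$ there is a round $R'$ on $\sigma'$ with $R\to R'\to R$.
\end{enumerate}
For stacks $\tau,Q$ and a label $z\notin\tau$, note that
\begin{equation}\label{eq:overlap}
\text{if $\tau zQ$ is rich, then it overlaps $\tau Q$.}
\end{equation}
To see this, take the full load of $\tau zQ$ and change its value at $z$ to zero.

By (L1) and (L2), $R\to R'$ holds for any two rounds on the same rich stack. For rich stacks, write $\sigma\sim\sigma'$ if $R\to R'$ for some, and hence all, rounds $R$ on $\sigma$ and $R'$ on $\sigma'$. Reading patterns backwards shows that $\sim$ is symmetric, so it is an equivalence relation. By (L3), rich stacks joined by a sequence of overlapping stacks are equivalent. We can now state the key lemma.

\begin{lemma}\label{lem:key}
If $V$ has a wide measure, then all rich stacks are equivalent.
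\end{lemma}

The second lemma supplies the rounds that we will connect. A \emph{tile} is a round $R$ of total load exactly $m+\ell$, together with a \emph{witness} $W\subseteq V$ of size at most $m+2\ell+1$. We require that $R$ is a round on some stack $\sigma\subseteq W$ such that either $\sigma$ is rich, or $z\sigma$ is rich for some $z\in W$.

\begin{lemma}\label{lem:tile}
Let $\nu$ be a wide measure on $V$.
\begin{enumerate}
\item[(a)] If $\langle f\rangle>0$, then some tile has a load $a$ with $\sum_vf(v)a(v)>0$.
\item[(b)] If $\nu(U)>\rho+1$, then some tile has its load supported on $U$.
\end{enumerate}
\end{lemma}

\section{Proofs of Lemmas \ref{lem:key} and \ref{lem:tile}}\label{sec:key}

Fix a wide measure $\nu$. For any $\phi,g\colon V\to\mathbb R$ there is $z\in V$ with
\begin{equation}\label{eq:avg}
\phi(z)+\sum_vd(v,z)g(v)\ge g(V)+\frac{\langle\phi\rangle-g_+(V)}{\nu(V)},
\end{equation}
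where $g_+=\max(g,0)$. This follows by averaging $\phi(z)-\sum_vw(v,z)g(v)$ with respect to $\nu$. Thus inserting labels can drive one quantity up to its mean. The next lemma does so while keeping a second quantity large until the last step.

\begin{lemma}\label{lem:two}
Let $\phi,\psi\colon V\to\mathbb R$, $X_0<\langle\phi\rangle$, and $Y_0<\langle\psi\rangle$. Consider a set of states. Each state carries functions $x\colon V\to\mathbb R$ and $y\colon V\to[0,\infty)$ with totals $X=x(V)$ and $Y=y(V)$, and $X$ is bounded above. Suppose that each state has a set of successors such that:
\begin{enumerate}
\item[(i)] for all $z\in V$ and $\lambda>0$, some successor has totals $X',Y'$ with
\[
X'+\lambda Y'\ge\phi(z)+\lambda\psi(z)+\sum_vd(v,z)\big(x(v)+\lambda y(v)\big);
\]
\item[(ii)] if $x(v)<0$, then some successor has totals $X-x(v)$ and $Y-y(v)$.
\end{enumerate}
Then every state with $X>X_0$ starts a sequence of consecutive successors whose last term has $Y>Y_0$, and whose earlier terms, if any, have $X>X_0$ and $Y\le Y_0$.
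\end{lemma}

\begin{proof}
Suppose not. Let $\cA$ be the set of states that can be reached from the initial state using only states with $X>X_0$. Then all states in $\cA$, and all their successors, have $Y\le Y_0$. Fix $Y_1$ with $Y_0<Y_1<\langle\psi\rangle$ and put
\[
\lambda=\sup_{\cA}\frac{X-X_0}{Y_1-Y}\in(0,\infty),\qquad T=X_0+\lambda Y_1.
\]
Then $\sup_{\cA}(X+\lambda Y)=T<\langle\phi+\lambda\psi\rangle$. No successor of a state in $\cA$ has $X+\lambda Y>T$, because it would have $X>X_0$ and so belong to $\cA$.

Take a small $\iota>0$ and a state in $\cA$ with $X+\lambda Y>T-\iota$, and put $g=x+\lambda y$. By (ii), $g(v)\ge-\iota$ for every $v$, so $g_+(V)\le T+\iota|V|$. By (i) and \eqref{eq:avg}, some successor satisfies
\[
X'+\lambda Y'\ge T-\iota+\frac{\langle\phi+\lambda\psi\rangle-T-\iota|V|}{\nu(V)}.
\]
This exceeds $T$ when $\iota$ is small, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
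Call a stack \emph{heavy} if it carries a real load of total greater than $\rho+2$. Heavy stacks are rich by \eqref{eq:round}. We transform an arbitrary rich stack into a fixed one.

\medskip\noindent\textbf{Initiation.}
First, every rich stack is equivalent to a heavy one. Take as states the pairs $(\sigma,y)$, where $y$ is a real load on $\sigma$, and put $x=a_\sigma$. For each $z$ the successor has stack $z\sigma$, with real load $1$ at $z$ and $d(v,z)y(v)$ at $v\ne z$. By \eqref{eq:cap}, Lemma~\ref{lem:two} applies with $\phi=\ell$, $\psi=1$, $X_0=\ell(\rho+2)$, and $Y_0=\rho+2$. Here $X>X_0$ means that the stack is rich. Starting with $y=0$, we get a sequence of rich stacks ending in a heavy one. Consecutive stacks overlap by \eqref{eq:overlap}.

Next, we define the target. Start with the empty stack $\tau$. As long as $\pi_\tau$ is not identically zero, append at the bottom a label $v$ maximizing $\pi_\tau(v)$. Denote the resulting stack by $\tau^*$. For an initial part $\tau$ of $\tau^*$, let $J(\tau)$ be the total of its largest real load. Appending $v$ increases $J$ by $\pi_\tau(v)$. It decreases $\langle\pi_\tau\rangle$ by $\langle\pi_\tau w(v,\cdot)\rangle$, which is at most $\pi_\tau(v)$. Hence
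\begin{equation}\label{eq:greedy}
J(\tau)+\langle\pi_\tau\rangle\ge\nu(V)>\rho+2.
\end{equation}

\medskip\noindent\textbf{Iteration.}
Let $\tau v$ be an initial part of $\tau^*$. We show that every heavy stack beginning with $\tau$ is equivalent to a heavy stack beginning with $\tau v$. Write $J=J(\tau)$ and $\pi=\pi_\tau$. Throughout, $\tau$ carries its largest real load.

A state now consists of a stack $Q$ disjoint from $\tau$ and the restriction $x$ to $Q$ of a real load on $\tau Q$. Put $y(p)=x(p)d(p,v)$. For each $z$ the successor has stack $zQ$ (or $Q$, if $z\in\tau$), with value $\pi(z)$ at $z$ and $d(p,z)x(p)$ at $p\ne z$. Set
\[
\phi=\pi,\qquad\psi=\pi_{\tau v},\qquad X_0=\rho+2-J,\qquad Y_0=\rho+2-J-\pi(v).
\]
By \eqref{eq:greedy} for $\tau$ and $\tau v$, Lemma~\ref{lem:two} applies, starting from the given heavy stack. If the initial state has $Y>Y_0$, then $\tau vQ$ is heavy, and we are done by \eqref{eq:overlap}.

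Otherwise, let $(Q,x)$ be the last but one state, and let $z$ be the label inserted in the last step. All stacks up to and including $\tau Q$ are heavy, so by \eqref{eq:overlap} they are equivalent. Moreover,
\begin{equation}\label{eq:final}
J+\pi(v)+\psi(z)+\sum_{p\in Q}y(p)d(p,z)>\rho+2.
\end{equation}
Since $Y\le Y_0$, we have $\psi(z)>0$, and so $z\notin\tau v$. Inequality \eqref{eq:final} shows that $\tau vzQ$ is heavy. By \eqref{eq:overlap}, this stack overlaps both $\tau zQ$ and $\tau vQ$. It remains to reach one of these two from $\tau Q$.

\smallskip\noindent\textbf{Case 1:} $\sum_px(p)w(p,z)<1$. Since $J+X>\rho+2$, we get $J+\sum_px(p)d(p,z)>\rho+1$. By \eqref{eq:round}, the stacks $\tau Q$ and $\tau zQ$ overlap.

\smallskip\noindent\textbf{Case 2:} $\sum_px(p)w(p,z)\ge1$. We link a round on $\tau Q$ directly to a round on $\tau vQ$. Number the labels of $Q$ as $p_1,\dots,p_h$ so that $y_1\le\dots\le y_h$, where $y_j=y(p_j)$. Put also $x_j=x(p_j)$, $d_j=d(p_j,z)$, and $w_j=1-d_j$. We claim that for every $i\in[h]$,
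\begin{equation}\label{eq:gap}
g_i:=J+\sum_{j<i}x_j+\sum_{j>i}y_j>\rho.
\end{equation}
Indeed, \eqref{eq:final} gives $J+\sum_jy_jd_j>\rho$. Using $y_j\le x_j\le1$, we also have
\begin{align*}
g_i-J-\sum_jy_jd_j&=\sum_{j<i}(x_j-y_jd_j)+\sum_{j\ge i}y_jw_j-y_i\\
&\ge\sum_{j<i}x_jw_j+y_i\sum_{j\ge i}w_j-y_i\ \ge\ y_i\Big(\sum_jx_jw_j-1\Big)\ \ge\ 0.
\end{align*}

Let $R$ be the round on $\tau Q$ with schedule $p_h,\dots,p_1,\tau$ and load $\lceil\ell x_j\rceil$ at $p_j$. Let $R'$ be the round on $\tau vQ$ with schedule $p_h,\dots,p_1,v,\tau$, load $\lceil\ell y_j\rceil$ at $p_j$, and load $\lceil\ell\pi(v)\rceil$ at $v$. (If $v=p_j$, then $y_j=0$ and this entry disappears.) In both rounds the load on $\tau$ is $\ell$ times its real load, rounded up. By \eqref{eq:final} and \eqref{eq:round}, the total load of $R'$ is at least $m+\ell$, as required.

Rank the pieces of $R^s(R')^s$ from the top as follows: first those of $\tau$ in stack order, then the pieces of $v$ in copies of $R'$, and then those of $Q$ in stack order. By \eqref{eq:gap} and \eqref{eq:round}, total size at least $m$ separates the last piece of $p_i$ in $R^s$ from the place of $p_i$ in the first copy of $R'$. So that piece is close neither to a later piece of $p_i$ nor to a piece of $v$ in $(R')^s$. Two pieces with the same label from $\tau$ are separated by the rest of a whole round, so they are not close either.

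We may therefore orient all close pairs upwards, which creates no directed cycle. The out-neighbors of a piece in $R^s$ have labels above its own in $\tau Q$. The same holds for $(R')^s$ and $\tau vQ$. Thus the pattern is valid, and $R$ is linked to $R'$.

In both cases (L3) yields $\tau Q\sim\tau vzQ$.

\medskip\noindent\textbf{Termination.}
By induction, every rich stack is equivalent to a heavy stack $\tau^*Q$. Since $\pi_{\tau^*}=0$, all loads on this stack vanish on $Q$. It is therefore equivalent to $\tau^*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tile}]
In (a) put $X_0=0$. In (b) let $f$ be the indicator of $U$ and put $X_0=\ell(\rho+1)=m+\ell-1$. In both cases let $\phi=\ell f$, $\psi=\ell$, and $Y_0=m+2\ell-1$.

The states are pairs $(\sigma,a)$, where $a$ is a load on $\sigma$ and labels of load zero are discarded. Put $x=fa$ and $y=a$. A successor arises either by deleting a label or by inserting a label $z$. In the latter case the new stack is $z\sigma$, with load $\ell$ at $z$ and load $d(v,z)a(v)$, rounded up or down, at each $v\ne z$. Rounding according to the sign of $f(v)+\lambda$ gives condition (i) of Lemma~\ref{lem:two}, and deletion gives (ii). A state maximizing $X$ has $x\ge0$, so \eqref{eq:avg} shows that it has $X\ge\langle\phi\rangle>X_0$.

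Lemma~\ref{lem:two} now gives a state $(\sigma,a)$ with $X>X_0$ for which one of the following holds. Either $a(V)\ge m+2\ell$, or $a(V)<m+2\ell$ and some successor has total load at least $m+2\ell$. In the second case that successor is an insertion, so some $z\sigma$ is rich and $a(V)\ge m+\ell$.

Regard $a$ as a multiset, and form a round from its $m+\ell$ elements with the largest values of $f$. In the first case, the labels of the $m+2\ell$ largest elements form a witness. In the second case, $\sigma\cup\{z\}$ is a witness. Finally, $X>X_0$ implies that the chosen elements have a positive sum in (a), and all lie in $U$ in (b).
\end{proof}

\section{Upper bound -- The proof of Theorem \ref{thm:upper}}\label{sec:upper}

We use the absorbing method \cite{RRS} in the form employed in \cite{CHTY}, where every vertex of a reservoir has its own absorber. As in \cite{KS}, most vertices are covered by means of a fractional tiling of the reduced graph.

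Put $q=\rho+2$ and assume $\eps<1/q$. Let $\beta=\eps/20$ and $\kappa=\beta2^{-\ell-1}$. A constant $\zeta\le\beta/2$ will be chosen later. We apply the degree form of the Regularity Lemma \cite{KoSi}. It gives a partition $V_0,V_1,\dots,V_t$ of $V(G)$ with $1/\zeta\le t\le t_0(\zeta)$, $|V_0|\le\zeta n$, and $|V_1|=\dots=|V_t|=N$. It also gives a spanning subgraph in which every degree has dropped by at most $(\beta+\zeta)n$, the clusters $V_1,\dots,V_t$ are independent, and every pair of clusters is $\zeta$-regular, with density $0$ or at least $\beta$. We take $\alpha=\zeta/(2t_0)$, so that $\alpha_\ell(G)\le\zeta N$.

Let $d(i,j)$ be the density of $(V_i,V_j)$ in this subgraph minus $\beta$, or $0$ if this is negative. Averaging degrees over $V_i$ gives
\begin{equation}\label{eq:deg}
\sum_{j\in[t]}w(i,j)\le\Big(\frac1q-\eps+2\beta+2\zeta\Big)t\le\Big(\frac1q-\frac\eps2\Big)t=:D.
\end{equation}
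Suppose that $B\subseteq[t]$, $|B|\le2\beta t$, and $(1-\beta)N\le n_i\le N$ for all $i$. Since $(1-2\beta)(1-\beta)t>(1-\eps)t\ge qD$, we find that
\begin{equation}\label{eq:wide}
\nu(i)=\frac{n_i}{DN}\quad\text{is a wide measure on }[t]\setminus B.
\end{equation}

For $u\in V(G)$, let $\Gamma(u)$ be the set of clusters in which $u$ has at least $\beta N$ neighbors. At most $(1/q-\eps)n/((1-\beta)N)\le D$ clusters lie outside $\Gamma(u)$. By Lemma~\ref{lem:tile}(b) with $n_i=N$,
\begin{equation}\label{eq:abs}
\text{$[t]\setminus B$ contains a tile whose load is supported on $\Gamma(u)$.}
\end{equation}

The labels of our patterns will be formal duplicates of clusters, with $d$ inherited from the clusters. Each use of a tile receives new labels.

\begin{lemma}[Connecting Lemma]\label{lem:connect}
There is $L=L(m,\ell,\eps)$ with the following property. Let $R,R'$ be tiles in $[t]$ with witnesses $W,W'$, given disjoint sets of labels, and let $|B|\le2\beta t$. Then there is a sequence of at most $L$ rounds from $R$ to $R'$, each linked to the next, which uses at most $L$ labels. All its labels are duplicates of clusters in $W\cup W'\cup([t]\setminus B)$, and those not in $R$ or $R'$ are new.
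\end{lemma}

\begin{proof}
By \eqref{eq:deg}, the average of $w(i,\cdot)$ over $[t]\setminus B$ is at most $1/q-\eps/4$ for every $i\in[t]$. Let $V'$ consist of disjoint duplicates of $W$ and $W'$, which include the labels of $R$ and $R'$, and of new duplicates of $s$ independent uniformly random clusters from $[t]\setminus B$. By Hoeffding's inequality, each $v\in V'$ satisfies
\[
\sum_{z\in V'}w(v,z)\le\Big(\frac1q-\frac\eps8\Big)s+|W|+|W'|+1
\]
with probability at least $1-\exp(-\eps^2s/32)$. For large $s=s(m,\ell,\eps)$ there is thus an outcome in which all these sums are less than $|V'|/q$. Then $V'$ has a constant wide measure. By \eqref{eq:overlap}, (L3), and Lemma~\ref{lem:key}, we have $R\to R'$ within $V'$. A shortest such sequence repeats no round, and the number of rounds is bounded in terms of $|V'|$ and $\ell$.
\end{proof}

Write $V_v$ for the cluster of a label $v$. The next lemma is the only place where the bound on $\alpha_\ell(G)$ is used.

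\begin{lemma}\label{lem:clique}
Let $S$ be a set of at most $2m$ labels and let $1\le a\le\cp(v,S)$. Let $C\subseteq V_v$ with $|C|>(2m+1)\zeta N$, and for each $z\in S$ let $C_z\subseteq V_z$ with $|C_z|\ge\zeta N$. Then $C$ contains a copy of $K_a$ with at least $\kappa|C_z|$ common neighbors in each $C_z$.
\end{lemma}

\begin{proof}
We have $d(v,z)>0$ for all $z\in S$. By regularity, more than $\zeta N$ vertices of $C$ have at least $(d(v,z)+\beta/2)|C_z|$ neighbors in every $C_z$. These vertices span a $K_\ell$.

Go through $S$ in an order attaining $\cp(v,S)$. Suppose that the current clique has $a'$ vertices and the next label is $z$. A random vertex of $C_z$ has on average at least $a'(d(v,z)+\beta/2)$ neighbors in the clique. So with probability at least $\beta/2$ it has at least $\lceil a'd(v,z)\rceil$ of them. Hence some subclique of this size has at least $\kappa|C_z|$ common neighbors in $C_z$, and we pass to it. At the end at least $a$ vertices remain.
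\end{proof}

\begin{lemma}[Embedding Lemma]\label{lem:embed}
Given $b\ge m$ and $c>0$, let $\zeta$ be small and $N$ large. Consider a valid pattern with pieces $1,2,\dots$ in which pieces that share a label, or are joined by a directed path, differ by at most $b$. Let $I\subseteq I^+$ be sets of pieces with no arc from $I^+\setminus I$ to $I$.

Give each label $v$ a target $T_v\subseteq V_v$. Let $s_v$ be $|T_v|$ minus the total size of those pieces of $I$ that come before the first piece labeled $v$ and whose targets meet $T_v$. Suppose that $s_v\ge cN$ for all $v$. Then:
\begin{enumerate}
\item[(a)] the pieces of $I$ can be embedded as disjoint cliques in their targets so that close pieces are completely joined;
\item[(b)] if $v$ labels $k_v$ pieces, then some set $C_v\subseteq T_v$ of size at least $\kappa^{2mk_v}s_v$ is completely joined to every piece of $I$ that is close to a piece of $I^+\setminus I$ labeled $v$.
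\end{enumerate}
\end{lemma}

\begin{proof}
In step $j=1,2,\dots$, if $j\in I$, we embed all remaining pieces from which a directed path inside $I$ leads to $j$, including $j$ itself. We do so in an order respecting the arcs. These pieces lie in $[j,j+b]$.

Let $j_v$ be the first piece labeled $v$. At the start of step $\max(1,j_v-2b)$, let $C_v$ be the set of unused vertices of $T_v$. All pieces embedded so far come before $j_v-b$. Thus $|C_v|\ge s_v$, and none of these pieces is close to a piece labeled $v$.

To embed a piece labeled $v$, let $S$ be the set of labels of its out-neighbors. Apply Lemma~\ref{lem:clique} to the unused part of $C_v$ and the sets $C_z$, $z\in S$. Then replace each $C_z$ by the common neighborhood of the new clique in it.

Each set $C_v$ shrinks at most $2mk_v\le2m(b+1)$ times. From its definition until the last piece labeled $v$ is embedded, at most $(4b+1)\ell$ vertices are used. Hence Lemma~\ref{lem:clique} is always applicable if $(2m+2)\zeta\le\kappa^{2m(b+1)}c$ and $N$ is large. Both conclusions follow from the construction.
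\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take $L$ from Lemma~\ref{lem:connect} and put $\Lambda=L^2(L+1)\ell$. A \emph{connector} consists of the intermediate rounds given by that lemma, each repeated $L+1$ times. Together with $L+1$ copies of each end tile, it has total size at most $\Lambda$. Put $\gamma=\beta^2/(8\Lambda)$, and choose $c>0$ and an integer $K>L$ with
\[
\frac{16\Lambda c}\beta\le\kappa^{2m\Lambda}\gamma,\qquad\frac\Lambda{\beta K}+\frac{2\Lambda}{cK}\le\frac c2.
\]
Put $b=2\Lambda+K(m+\ell)$, and let $\zeta\le c/4$ be small enough for Lemma~\ref{lem:embed}. Below, $O(1)$ denotes a quantity bounded independently of $n$.

By a random choice, there are sets $Z_i\subseteq V_i$ of size $\lfloor\gamma N\rfloor$ such that every vertex $u$ has at least $\frac23\beta\gamma N$ neighbors in $Z_i$ for all $i\in\Gamma(u)$. Put $Z=\bigcup_iZ_i$ and $U_i=V_i\setminus Z_i$.

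We build two patterns in three phases. Each step appends a connector and a stretch of a tile. The \emph{usage} of a cluster is the total size of the pieces assigned to it in the current phase, not counting the tile stretches of Phase~2. In each step, $B$ is the set of the $\lceil\beta t\rceil$ clusters of largest usage. In a phase with $H$ steps, a cluster outside $B$ has usage at most $\Lambda H/(\beta t)$.

\medskip\noindent\textbf{Phase 1 (absorbers).}
Start with $A^{L+1}$ for an arbitrary tile $A$. For each $u\in Z$ in turn, take a tile $R_u$ from \eqref{eq:abs} and append a connector followed by $R_u^{L+1}$. After the first step, a step uses only clusters which were outside $B$ in that step or the preceding one. So the final usage $e_i$ of cluster $i$ satisfies
\[
e_i\le\frac{\Lambda|Z|}{\beta t}+O(1)\le\frac{\beta N}4.
\]

\medskip\noindent\textbf{Phase 2 (covering).}
Put $n_i=|U_i|-e_i-2cN$, so that $(1-\beta)N\le n_i\le N$. For a tile $R$ in $[t]$, write $a_R$ for its load and $W_R$ for its witness.

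\begin{claim}\label{cl:tiling}
There are reals $\lambda_R\ge0$ such that $\sum_R\lambda_R\big(a_R(i)+c\mathbf 1_{W_R}(i)\big)=n_i$ for all $i\in[t]$.
\end{claim}

\begin{proof}
Otherwise Farkas' lemma gives $\omega\colon[t]\to\mathbb R$ with $\sum_in_i\omega(i)<0$ and
\begin{equation}\label{eq:farkas}
\sum_i\omega(i)a_R(i)+c\,\omega(W_R)\ge0\qquad\text{for all tiles }R.
\end{equation}
Let $B'$ consist of the $\lceil\beta t\rceil$ clusters with the largest values of $\omega$, and let $\omega^*=\max(0,\max_{i\notin B'}\omega(i))$. Then
\[
\sum_{i\notin B'}n_i\big(\omega(i)+\beta\omega^*/2\big)<0.
\]
If $\omega^*=0$, this holds because the minimum of $\omega$ is negative. If $\omega^*>0$, it holds because $\sum_{i\in B'}n_i\omega(i)\ge\beta tN\omega^*/2$. By \eqref{eq:wide} and Lemma~\ref{lem:tile}(a), some tile $R$ in $[t]\setminus B'$ has $\sum_i\omega(i)a_R(i)<-(m+\ell)\beta\omega^*/2$. But $c\,\omega(W_R)\le3c(m+\ell)\omega^*$ and $c\le\beta/6$, contradicting \eqref{eq:farkas}.
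\end{proof}

For each tile $R$ we append, $\lfloor\lambda_R/K\rfloor$ times, a connector followed by $R^K$. We finish with a connector and $(A')^{L+1}$, where $A'$ is $A$ with new labels. Let $\Pi_1$ be the pattern built in Phases~1 and~2.

By Claim~\ref{cl:tiling}, there are at most $tN/K$ stretches $R^K$, and a given cluster lies in the witnesses of at most $N/(cK)$ of them. The other connectors, apart from the first and the last, use this cluster only while it is outside $B$. Hence its usage in Phase~2 is at most
\[
\frac{\Lambda N}{\beta K}+\frac{2\Lambda N}{cK}+O(1)\le cN.
\]
Altogether $\Pi_1$ assigns total size at most $e_i+n_i+cN=|U_i|-cN$ to cluster $i$.

A label over cluster $i$ gets the target $Z_i$ if it belongs to $A$ or $A'$, the target $N_G(u)\cap U_i$ if it belongs to $R_u$, and the target $U_i$ otherwise. The respective values of $s_v$ are at least $\gamma N-O(1)$, $(\beta-\gamma-\beta/4)N$, and $cN$.

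Call a piece \emph{pending} if it can be reached by a directed path, possibly trivial, from the very first or the very last copy in $\Pi_1$. By Lemma~\ref{lem:chain}, $\Pi_1$ satisfies the assumptions of Lemma~\ref{lem:embed}, and the pending pieces lie in its two end stretches. Apply Lemma~\ref{lem:embed} with $I^+$ the set of all pieces and $I$ the set of pieces that are not pending. This uses $O(1)$ vertices of $Z$. Each label $v$ of $A$ or $A'$ has $k_v\le\Lambda$, so $C_v$ contains at least $\kappa^{2m\Lambda}\gamma N/2$ unused vertices.

By Claim~\ref{cl:tiling}, the stretches $R^K$ cover at least $\sum_in_i-3ctN-O(1)$ vertices. Therefore the set $Z'$ of uncovered vertices outside $Z$ satisfies
\[
|Z'|\le\zeta n+5ctN+O(1)\le6ctN.
\]

\medskip\noindent\textbf{Phase 3 (closing the cycle).}
The pattern $\Pi_2$ starts with the last stretch $(A')^{L+1}$ of $\Pi_1$. As in Phase~1, we append a connector and a stretch $R_u^{L+1}$ for every $u\in Z'$. We end with a connector and the first stretch $A^{L+1}$ of $\Pi_1$. Every cluster has usage at most $6\Lambda cN/\beta+O(1)\le7\Lambda cN/\beta$.

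The labels $v$ of $A$ and $A'$ get the targets $C_v$. A label over cluster $i$ gets $N_G(u)\cap Z_i$ if it belongs to $R_u$, and all remaining labels over $i$ get $Z_i$. From every target we remove the vertices already used. All targets then have size at least $\kappa^{2m\Lambda}\gamma N/2\ge8\Lambda cN/\beta$. So Lemma~\ref{lem:embed} embeds the rest of $\Pi_2$, with $I=I^+$ the set of pieces not yet embedded.

Glue $\Pi_1$ and $\Pi_2$ along their two common stretches. Close pieces embedded in the same application of Lemma~\ref{lem:embed} are completely joined. If they were embedded in different applications, then the later piece was pending, and they are joined by the choice of $C_v$. We have thus found the $m$-th power of a cycle which misses only vertices of $Z\cup Z'$.

Insert each missing vertex $u$ between the first two copies of $R_u$. Each of these copies consists of $m+\ell$ neighbors of $u$, and different vertices use different stretches. Hence $G\in\cC_n^m$.
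\end{proof}

\section{Proof of Theorem \ref{thm:poly}}\label{sec:poly}

Theorem~\ref{thm:lower}(a), with $k+1$ in place of $k$, gives $M^*(k,\ell)\le k\ell$. For the opposite inequality, put $m=k\ell$ and $q=k+1$, and let $G$ be $k$-Dirac with $\alpha_\ell(G)\le n^{1-\eta}$, where we may assume $\eta<1$. Dependent random choice (see \cite{FS}) shows that the cliques no longer need to be shortened.

\begin{lemma}\label{lem:drc}
Put $\theta=(\beta/2)^{2m}$ and $\kappa=\theta^{4\ell/\eta}$. For large $n$, the conclusion of Lemma~\ref{lem:clique} holds with $a=\ell$ and this $\kappa$ whenever $d(v,z)>0$ for all $z\in S$.
\end{lemma}

\begin{proof}
As before, more than $\zeta N$ vertices of $C$ have at least $\beta|C_z|/2$ neighbors in every $C_z$. Choose
\[
s=\Big\lfloor\frac{\eta\ln n}{2\ln(1/\theta)}\Big\rfloor
\]
vertices from each $C_z$, independently and uniformly. Let $U$ be the set of vertices of $C$ adjacent to all of them. Then $\mathbb E|U|\ge\theta^s\zeta N\ge n^{-\eta/2}\zeta N$.

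Call an $\ell$-set bad if it has fewer than $\kappa|C_z|$ common neighbors in some $C_z$. The expected number of bad subsets of $U$ is at most $n^\ell\kappa^s\le1$. Delete a vertex from each of them. For some outcome, at least $n^{-\eta/2}\zeta N-1>n^{1-\eta}$ vertices remain, and they span the required $K_\ell$.
\end{proof}

Now use Sections~\ref{sec:rounds} and~\ref{sec:key} with the parameters $(k,1)$ in place of $(m,\ell)$. Then $\rho+2=k+1=q$, and every piece has size one. Multiply all sizes by $\ell$. Two pieces are close before this scaling exactly when they are close, with respect to $m=k\ell$, after it. Each tile now has total size $m+\ell$ and a witness of size at most $k+3\le m+2\ell+1$.

Close pieces of a valid pattern have labels with $d>0$, so Lemma~\ref{lem:drc} can replace Lemma~\ref{lem:clique} in the Embedding Lemma. The new $\kappa$ does not depend on $\zeta$. With the constants chosen from this $\kappa$, all counts in Section~\ref{sec:upper} are unchanged, and we obtain $G\in\cC_n^{k\ell}$. \qed

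\section{Concluding remarks}

\subsection*{I}
One may also fix $m$ and ask for the least minimum degree. Let $k=\lceil m/\ell\rceil$. If $\alpha_\ell(G)\le n^{1-\eta}$ with $\eta$ small, Theorems~\ref{thm:lower}(a) and~\ref{thm:poly} show that the answer is $(\frac k{k+1}+o(1))n$ for every $m$. Under $\alpha_\ell(G)=o(n)$ we have determined it only for $m\equiv1\pmod\ell$. For the other $m>\ell$, the constant is strictly larger than $\frac k{k+1}$ and at most $1-\frac\ell{m+2\ell-1}$.

\begin{prob}
For $\ell\ge3$ and $m>\ell$, is the optimal constant always given by the graphs $G(F,s)$ with $F$ being $K_m$-free and $\alpha_\ell(F)=o(n)$?
\end{prob}

\subsection*{II}
Corollary~\ref{cor:main} does not cover $k=1$. From \cite{CHTY} and Theorem~\ref{thm:lower}(a) we know only that $2\le M(1,\ell)\le\ell$.

\begin{prob}
Determine $M(1,\ell)$ for $\ell\ge3$.
\end{prob}

\end{document}
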